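\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Entropies and capacities of Temperley-Lieb channels by counting words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brannan, Collins, Lee and Youn which determines, as $N\to\infty$, the minimum output entropy, the one-shot quantum capacity and the Holevo capacity of the $O_N^+$-Temperley-Lieb channels. The proof consists of a count of words and one operator inequality. It needs neither the evaluation of theta-nets nor any continuity estimate for entropies or capacities, it gives explicit errors of order $1/N$, and it also covers the regularized capacities. A refinement makes the errors independent of the representations, and extends the known results on PPT and (anti-)degradability from large $N$ to all $N\ge 3$.
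\end{abstract}

\maketitle

\section{Introduction}

The capacities of a quantum channel are defined by optimization problems which can seldom be solved, even approximately. Symmetry is one of the few sources of tractable examples. Each irreducible component of a tensor product of two irreducible representations defines a complementary pair of channels, and one can try to read their information theoretic properties off the representation theory.

For $SU(2)$ these channels were studied by Al Nuwairan \cite{Al14}. Brannan and Collins \cite{BC18} considered the free orthogonal quantum groups $O_N^+$, and bounded from below the minimum output entropy (MOE) of the resulting channels $\Phi_k^{l,\bar m}$ and $\Phi_k^{\bar l,m}$, following Vergnioux's work on rapid decay \cite{Ve07}. These are now called Temperley-Lieb channels (TL-channels). The main theorem of Brannan, Collins, Lee and Youn \cite[Theorems 4.3, 4.4 and Corollary 4.5]{BCLY} states that, for each admissible triple $(k,l,m)$ and as $N\to\infty$,
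\begin{equation}\label{eq-main}
\begin{aligned}
H_{\min}(\Phi_k^{l,\bar m})&=\tfrac{l+m-k}{2}\log N+o(1),\\
Q^{(1)}(\Phi_k^{l,\bar m}),\ \chi(\Phi_k^{l,\bar m})&=\tfrac{l+k-m}{2}\log N+o(1).
\end{aligned}
\end{equation}
If $k=l+m$, then moreover $H_{\min}(\Phi_k^{l,\bar m})=0$ and $Q^{(1)}(\Phi_k^{l,\bar m})\ge l\log(N-1)$ for all $N\ge2$. The same statements hold for $\Phi_k^{\bar l,m}$, with $l$ and $m$ exchanged on the right-hand sides.

The proof in \cite{BCLY} splits certain outputs into a main term and a remainder, and controls the remainder by an extension of the Fannes-Audenaert inequality \cite{Au07}. Youn \cite{Yo21} later found a more direct route to the capacities. He approximates a TL-channel in Bures distance by a partial trace tensored with a maximally mixed state, and applies the continuity theorems of Leung and Smith \cite{LS09}. This also gives the regularized capacities and their asymptotic strong additivity. Both proofs rest on the exact value of a theta-net \cite{KL94} and on the asymptotics of its seven quantum factorials \cite[Lemma 4.2]{BCLY}.

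In this paper we prove the whole theorem without these tools. The only input from representation theory is the description of the irreducible representations of $O_N^+$, together with Schur's lemma. Table \ref{tab} compares the three arguments.

\begin{table}[h!]
\begin{center}
\caption{Ingredients of the proofs.}\label{tab}
\small
\begin{tabular}{l|c|c|c}
\textbf{Step} & \cite{BCLY} & \cite{Yo21} & Section \ref{sec-main}\\
\hline
Normalizing & theta-net formula, & theta-net formula, & counting\\
the isometry & quantum factorials & quantum factorials & words\\
\hline
Describing & main term & approximation in Bures & one operator\\
the outputs & and remainder & and diamond distance & inequality\\
\hline
Passing to & extended Fannes- & continuity of & norm\\
entropies & Audenaert inequality & capacities & and rank
\end{tabular}
\end{center}
\end{table}

The simplification comes from two observations, each of which has a precursor in the papers above.
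\begin{itemize}
\item Words without equal adjacent letters are fixed by the Jones-Wenzl projections. In \cite{BC18,BCLY} such words produce many large eigenvalues of an output state, once the normalizing constant of the channel is known. We use the same count to bound the constant itself.
\item Up to this constant, a TL-channel is \emph{dominated} by a compression of Youn's model channel. This strengthens the norm estimate of \cite[Proposition 3.1]{BC18}. Domination controls both the norm and the rank of an output, and so bounds its entropy from both sides. On the test states of \cite{BCLY}, which we reuse, the two bounds agree asymptotically.
\end{itemize}
The resulting errors are explicit and of order $N^{-1}$, compared with $N^{-1}\log N$ in \cite{Yo21}.

Section \ref{sec-prelim} fixes notation for quantum channels, and section \ref{sec-TL} defines the TL-channels. Section \ref{sec-main} contains the complete proof of the theorem. Section \ref{sec-uniform}, which is not needed for that proof, gives estimates uniform in $(k,l,m)$ and applies them to PPT and (anti-)degradability.

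\section{Preliminaries}\label{sec-prelim}

All Hilbert spaces are finite dimensional, $\log$ is the natural logarithm, and $\|X\|$ is the operator norm of $X$. An isometry $V:H_A\to H_B\otimes H_E$ defines a channel $\Phi(\rho)=(\iota\otimes\Tr)(V\rho V^*)$ and its complementary channel $\tilde\Phi(\rho)=(\Tr\otimes\iota)(V\rho V^*)$. The entropy $H(\sigma)=-\Tr(\sigma\log\sigma)$ of a state $\sigma$ satisfies
\begin{equation}\label{eq-norm-rank}
-\log\|\sigma\|\le H(\sigma)\le\log\rank\sigma .
\end{equation}

\begin{defn}
The MOE, the one-shot quantum capacity and the Holevo capacity of $\Phi$ are
\begin{gather*}
H_{\min}(\Phi)=\min_\rho H(\Phi(\rho)),\qquad
Q^{(1)}(\Phi)=\max_\rho\big\{H(\Phi(\rho))-H(\tilde\Phi(\rho))\big\},\\
\chi(\Phi)=\max_{(t_j,\rho_j)}\Big\{H\Big(\sum_jt_j\Phi(\rho_j)\Big)-\sum_jt_jH(\Phi(\rho_j))\Big\},
\end{gather*}
where $\rho$ ranges over states and $(t_j,\rho_j)$ over ensembles of states on $H_A$. The quantum and classical capacities are $Q(\Phi)=\lim_n\frac1nQ^{(1)}(\Phi^{\otimes n})$ and $C(\Phi)=\lim_n\frac1n\chi(\Phi^{\otimes n})$.
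\end{defn}

We will use the standard relations
\begin{equation}\label{eq-standard}
H_{\min}(\Phi)=H_{\min}(\tilde\Phi),\qquad
Q^{(1)}(\Phi)\le\chi(\Phi)\le\log\dim H_B-H_{\min}(\Phi).
\end{equation}
To see them, recall that $H$ is concave and that $H(\Phi(\rho))=H(\tilde\Phi(\rho))$ for pure $\rho$. This gives the equality. It also gives $H(\tilde\Phi(\rho))\ge\sum_jt_jH(\Phi(\rho_j))$ whenever $\rho=\sum_jt_j\rho_j$ with $\rho_j$ pure, so that $Q^{(1)}\le\chi$. The last inequality follows from \eqref{eq-norm-rank}. Passing to tensor powers, we also have $Q^{(1)}\le Q\le C$ and $\chi\le C$.

\section{Temperley-Lieb channels}\label{sec-TL}

\subsection{Representations of $O_N^+$}

Let $N\ge2$, $I=\{1,\dots,N\}$ and $H_1=\C^N$. The words $w=w_1\cdots w_n\in I^n$ label the standard orthonormal basis $(|w\ra)$ of $H_1^{\otimes n}$. We write $\check w=w_n\cdots w_1$ for the reversed word, and put
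\[
\cup^r=\sum_{w\in I^r}|w\ra\otimes|\check w\ra\in H_1^{\otimes 2r},\qquad \cup=\cup^1 .
\]
Let $H_0=\C$, and for $n\ge2$ let
\begin{equation}\label{eq-Hn}
H_n=\bigcap_{j=1}^{n-1}\ker\big(\iota^{\otimes(j-1)}\otimes\cup^*\otimes\iota^{\otimes(n-j-1)}\big)\subseteq H_1^{\otimes n}.
\end{equation}
The orthogonal projection $p_n$ onto $H_n$ is the Jones-Wenzl projection \cite{We87}.

The free orthogonal quantum group $O_N^+$ acts on $H_1^{\otimes n}$ by the $n$-th tensor power of its fundamental representation. By Banica's theorem \cite{Ba96} (see also \cite[Section 7]{VV07}), the vectors $\cup^r$ are invariant, and each $H_n$ is an invariant subspace on which the representation is irreducible.

We call a word \emph{reduced} if no two adjacent letters are equal. Since $\cup^*|ij\ra=0$ for $i\neq j$,
\begin{equation}\label{eq-reduced}
|w\ra\in H_n\quad\text{for every reduced word } w\in I^n .
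\end{equation}

\subsection{The channels}

A triple $(k,l,m)\in\N_0^3$ is \emph{admissible} if the numbers
\[
r=\frac{l+m-k}{2},\qquad a=\frac{l+k-m}{2},\qquad b=\frac{m+k-l}{2}
\]
belong to $\N_0$. Then $k=a+b$, $l=a+r$ and $m=r+b$. We fix such a triple, and let $J:H_1^{\otimes k}\to H_1^{\otimes l}\otimes H_1^{\otimes m}$ be the map which inserts $\cup^r$ after the first $a$ factors:
\begin{equation}\label{eq-J}
J|xy\ra=\sum_{w\in I^r}|xw\ra\otimes|\check wy\ra\qquad(x\in I^a,\ y\in I^b).
\end{equation}
The map $A=(p_l\otimes p_m)J|_{H_k}:H_k\to H_l\otimes H_m$ is an intertwiner. By Schur's lemma there is a constant $\lambda\geq 0$ such that
\[
A^*A=\lambda\,1_{H_k}.
\]
It is well known that $\lambda\ne0$. In all the cases we use, this is reproved in Lemma \ref{lem-count}.

\begin{defn}
The $O_N^+$-TL-channels are the complementary channels defined by the isometry $\alpha_k^{l,m}=\lambda^{-1/2}A$, that is,
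\[
\Phi_k^{l,\bar m}(\rho)=\lambda^{-1}(\iota\otimes\Tr)(A\rho A^*),\qquad
\Phi_k^{\bar l,m}(\rho)=\lambda^{-1}(\Tr\otimes\iota)(A\rho A^*).
\]
\end{defn}

From now on we write $\Phi=\Phi_k^{l,\bar m}$ and $\tilde\Phi=\Phi_k^{\bar l,m}$. In the notation of \cite{BCLY} one has $\lambda=\theta_q(k,l,m)/[k+1]_q$, but this value will not be used.

\section{The minimum output entropy and capacities}\label{sec-main}

In this section we assume that $N\ge3$, or that $N=2$ and $r=0$. We set
\[
\delta=r\log\frac{N}{N-2}\le\frac{2r}{N-2}\quad\text{if } r\ge1,\qquad \delta=0\quad\text{if } r=0 .
\]
We begin with the normalizing constant.

\begin{lem}\label{lem-count}
We have $\lambda\ge(N-2)^r$, where $0^0=1$. Equivalently, $\log\lambda\ge r\log N-\delta$.
\end{lem}

\begin{proof}
Fix a reduced word $xy$ with $x\in I^a$ and $y\in I^b$. Both $xw$ and $\check wy$ are reduced provided that $w_1$ differs from the last letter of $x$ and from the first letter of $y$ (when these exist), and that each later letter of $w$ differs from the preceding one. At least $(N-2)^r$ words $w\in I^r$ have this property. By \eqref{eq-reduced}, the corresponding terms of \eqref{eq-J} are orthonormal vectors in $H_l\otimes H_m$, so each has inner product $1$ with $A|xy\ra$. Bessel's inequality gives $\lambda=\|A|xy\ra\|^2\ge(N-2)^r$.
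\end{proof}

For a state $\rho$ on $H_k\subseteq H_1^{\otimes a}\otimes H_1^{\otimes b}$, let $\rho'$ and $\rho''$ be its marginals on $H_1^{\otimes a}$ and $H_1^{\otimes b}$. Let $1_r$ be the identity of $H_1^{\otimes r}$.

\begin{lem}\label{lem-dom}
For every state $\rho$ on $H_k$ we have
\begin{equation}\label{eq-dom}
\lambda\,\Phi(\rho)\le p_l(\rho'\otimes1_r)p_l,\qquad
\lambda\,\tilde\Phi(\rho)\le p_m(1_r\otimes\rho'')p_m .
\end{equation}
Consequently,
\begin{equation}\label{eq-key}
\begin{aligned}
-\log\|\rho'\|-\delta&\le H(\Phi(\rho))-r\log N\le\log\rank\rho',\\
-\log\|\rho''\|-\delta&\le H(\tilde\Phi(\rho))-r\log N\le\log\rank\rho''.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
If $f$ runs over an orthonormal basis of $H_m$, then
\[
\lambda\,\Phi(\rho)=p_l\Big(\sum_f(\iota\otimes\la f|)\,J\rho J^*\,(\iota\otimes|f\ra)\Big)p_l .
\]
Completing this basis to one of $H_1^{\otimes m}$ adds positive terms to the sum, and turns it into $(\iota\otimes\Tr)(J\rho J^*)$. This partial trace equals $\rho'\otimes1_r$, because the vectors $|\check wy\ra$ in \eqref{eq-J} are orthonormal. This proves \eqref{eq-dom} for $\Phi$.

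Norm and rank are monotone on positive operators, and do not increase under compression. Hence $\|\Phi(\rho)\|\le\|\rho'\|/\lambda$ and $\rank\Phi(\rho)\le N^r\rank\rho'$. Now \eqref{eq-norm-rank} and Lemma \ref{lem-count} give \eqref{eq-key} for $\Phi$. For $\tilde\Phi$, trace out the first factor instead of the second.
\end{proof}

It remains to apply \eqref{eq-key} to suitable states.

\begin{thm}\label{thm-MOE}
For every admissible triple $(k,l,m)$,
\[
r\log N-\delta\le H_{\min}(\Phi_k^{l,\bar m})=H_{\min}(\Phi_k^{\bar l,m})\le r\log N .
\]
In particular, if $k=l+m$, then both entropies vanish for all $N\ge2$.
\end{thm}

\begin{proof}
The equality is in \eqref{eq-standard}. The lower bound follows from \eqref{eq-key} and $\|\rho'\|\le1$. For the upper bound, take $\rho=|w\ra\la w|$ with $w\in I^k$ reduced, so that $\rank\rho'=1$.
\end{proof}

\begin{thm}\label{thm-cap}
For every admissible triple $(k,l,m)$,
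\begin{align*}
a\log(N-1)-\delta&\le Q^{(1)}(\Phi_k^{l,\bar m})\le\chi(\Phi_k^{l,\bar m})\le a\log N+\delta,\\
b\log(N-1)-\delta&\le Q^{(1)}(\Phi_k^{\bar l,m})\le\chi(\Phi_k^{\bar l,m})\le b\log N+\delta .
\end{align*}
In particular, if $k=l+m$, then the lower bounds are $l\log(N-1)$ and $m\log(N-1)$ for all $N\ge2$.
\end{thm}

\begin{proof}
Fix a reduced word $y\in I^b$. At least $(N-1)^a$ words $x\in I^a$ make $xy$ reduced. Let $\rho$ be the uniform mixture of the corresponding states $|xy\ra\la xy|$. Then $\|\rho'\|\le(N-1)^{-a}$ and $\rho''=|y\ra\la y|$, so \eqref{eq-key} gives
\[
Q^{(1)}(\Phi)\ge H(\Phi(\rho))-H(\tilde\Phi(\rho))\ge a\log(N-1)-\delta .
\]
On the other hand $\dim H_l\le N^l$, so \eqref{eq-standard} and Theorem \ref{thm-MOE} give
\[
Q^{(1)}(\Phi)\le\chi(\Phi)\le l\log N-(r\log N-\delta)=a\log N+\delta .
\]
For $\tilde\Phi$, fix $x$, let $y$ vary, and use $\dim H_m\le N^m$.
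\end{proof}

Since $\delta$ and $\log N-\log(N-1)$ are $O(1/N)$, this completes the proof of \eqref{eq-main} and of the statements for $k=l+m$. The regularized capacities, whose asymptotics were first found in \cite{Yo21}, follow from the same inequality.

\begin{cor}\label{cor-reg}
We have $C(\Phi)\le\log(\dim H_l/\lambda)$ and $C(\tilde\Phi)\le\log(\dim H_m/\lambda)$. Hence Theorem \ref{thm-cap} also holds with $Q$ and $C$ in place of $Q^{(1)}$ and $\chi$.
\end{cor}

\begin{proof}
Let $\rho$ be a state on $H_k^{\otimes n}$, with marginal $\rho'$ on $(H_1^{\otimes a})^{\otimes n}$. Repeat the proof of \eqref{eq-dom} with $J^{\otimes n}$, $p_l^{\otimes n}$ and $H_m^{\otimes n}$. Up to the order of the tensor factors, it gives
\[
\lambda^n\Phi^{\otimes n}(\rho)\le p_l^{\otimes n}(\rho'\otimes1_r^{\otimes n})p_l^{\otimes n}\le1 .
\]
Thus $H_{\min}(\Phi^{\otimes n})\ge n\log\lambda$, and $\chi(\Phi^{\otimes n})\le n\log(\dim H_l/\lambda)$ by \eqref{eq-standard}. The same argument applies to $\tilde\Phi$. The last claim follows from Lemma \ref{lem-count} and $Q^{(1)}\le Q\le C$.
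\end{proof}

\begin{rem}
The one-shot and regularized private capacities lie between $Q^{(1)}$ and $C$ (see \cite[Section 13.6]{Wi17}), so they obey the same bounds.
\end{rem}

\section{Uniform estimates, PPT and (anti-)degradability}\label{sec-uniform}

\subsection{Estimates uniform in $(k,l,m)$}

The errors in section \ref{sec-main} grow with the triple. This dependence disappears if we count dimensions instead of words. Let $N\ge3$, and define $q\in(0,1)$ by $q+q^{-1}=N$. Then $q<2/5$, and $q\sim1/N$ as $N\to\infty$. By \cite{Ba96},
\[
d_n:=\dim H_n=q^{-n}(1+q^2+\dots+q^{2n}).
\]
From \eqref{eq-Hn} we have $H_{i+j}\subseteq H_i\otimes H_j$. Together these give
\begin{equation}\label{eq-dim}
(1-q^2)d_id_j\le q^{-j}d_i\le d_{i+j}\le d_id_j .
\end{equation}
It was noted in \cite{BC18} that $\lambda\le d_r$, by inserting $p_r\otimes p_r$ in the definition of $A$. The same insertion leads to a lower bound.

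\begin{lem}\label{lem-uniform}
For every admissible triple we have $\lambda\ge(1-2q^2)d_r$.
\end{lem}

\begin{proof}
By \eqref{eq-Hn}, the space $H_r$ is stable under complex conjugation and under reversal of words. So $p_r$ is a real symmetric matrix which commutes with reversal, and therefore
\[
\omega:=(p_r\otimes1_r)\cup^r=(1_r\otimes p_r)\cup^r,\qquad\|\omega\|^2=d_r .
\]
Let $\xi\in H_k$ be a unit vector and $\rho=|\xi\ra\la\xi|$. Let $\eta$ be obtained from $\xi$ by inserting $\omega$ after the first $a$ factors, so that $\|\eta\|^2=d_r$. Consider the commuting projections $P_1=p_l\otimes1$ and $P_2=1\otimes p_m$. Since $p_l=p_l(1\otimes p_r)$ and $p_m=p_m(p_r\otimes1)$, we have $P_i\eta=P_iJ\xi$ for $i=1,2$.

The partial trace of $p_l$ over its last $r$ factors equals $(\iota\otimes\cup^r)^*(p_l\otimes1_r)(\iota\otimes\cup^r)$. This is an intertwiner supported on $H_a$, with trace $d_l$, so it equals $(d_l/d_a)p_a$ by Schur's lemma. As $\rho'$ is supported on $H_a$, we get
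\[
\|P_1\eta\|^2=\|P_1J\xi\|^2=\Tr\big(p_l(\rho'\otimes1_r)\big)=d_l/d_a .
\]
Likewise $\|P_2\eta\|^2=d_m/d_b$. Finally $P_1P_2\ge P_1+P_2-1$, so \eqref{eq-dim} gives
\[
\lambda=\|P_1P_2\eta\|^2\ge\frac{d_l}{d_a}+\frac{d_m}{d_b}-d_r\ge(1-2q^2)d_r .\qedhere
\]
\end{proof}

\begin{thm}\label{thm-uniform}
Let $N\ge3$ and $\eps=-\log(1-2q^2)=O(N^{-2})$. For every admissible triple,
\begin{gather*}
\log d_r-\eps\le H_{\min}(\Phi_k^{l,\bar m})\le\log d_r,\\
\log d_a+\log(1-q)-\eps\le Q^{(1)}(\Phi_k^{l,\bar m})\le C(\Phi_k^{l,\bar m})\le\log d_a+\eps .
\end{gather*}
The same holds for $\Phi_k^{\bar l,m}$, with $d_b$ in place of $d_a$.
\end{thm}

\begin{proof}
The right-hand sides of \eqref{eq-dom} do not change when $1_r$ is replaced by $p_r$, which has rank $d_r$. By Lemma \ref{lem-uniform}, the inequalities \eqref{eq-key} therefore hold with $\log d_r$ and $\eps$ in place of $r\log N$ and $\delta$. The bounds on $H_{\min}$ follow as in Theorem \ref{thm-MOE}. The bound on $C$ follows from Corollary \ref{cor-reg} and $d_l\le d_ad_r$.

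For $Q^{(1)}$, let $y=1212\cdots\in I^b$. If $a=0$, put $S=\C$. If $a\ge1$, let $S$ be the kernel of $\iota\otimes\la1|:H_a\to H_{a-1}$, whose dimension is at least $d_a-d_{a-1}$. In both cases $\dim S\ge(1-q)d_a$ by \eqref{eq-dim}, and $S\otimes|y\ra\subseteq H_k$ by \eqref{eq-Hn}. The maximally mixed state $\rho$ on $S\otimes|y\ra$ has $\|\rho'\|=1/\dim S$ and $\rank\rho''=1$. Hence
\[
H(\Phi(\rho))-H(\tilde\Phi(\rho))\ge\log\dim S-\eps .
\]
The argument for $\tilde\Phi$ is symmetric.
\end{proof}

\subsection{PPT and (anti-)degradability}

A channel is \emph{PPT} if its composition with the transpose is completely positive. It is \emph{anti-degradable} if it is obtained by applying some channel to the output of its complementary channel, and \emph{degradable} if its complementary channel is anti-degradable. PPT channels and anti-degradable channels have zero quantum capacity \cite{Ho12}. The following was proved for sufficiently large $N$ in \cite[Corollary 5.4]{BCLY}.

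\begin{cor}
Let $N\ge3$, and let $(k,l,m)$ be admissible.
\begin{enumerate}
\item If $k>m-l$, then $\Phi_k^{l,\bar m}$ is not PPT. If $k>l-m$, then $\Phi_k^{\bar l,m}$ is not PPT.
\item If $k>|l-m|$, then neither channel is degradable or anti-degradable.
\end{enumerate}
\end{cor}

\begin{proof}
The condition $k>m-l$ means that $a\ge1$, so $d_a\ge3$. Since $q<2/5$, Theorem \ref{thm-uniform} gives
\[
Q(\Phi)\ge Q^{(1)}(\Phi)\ge\log\big(3(1-q)(1-2q^2)\big)>\log\frac{153}{125}>0 .
\]
Similarly $Q(\tilde\Phi)>0$ if $k>l-m$. Both assertions follow.
\end{proof}

\end{document}
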